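\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\glmn}{\mathfrak{gl}_{m|n}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ndo}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

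\title[Bethe ansatz for reflection algebras]{Bethe ansatz for the reflection algebras of the Lie superalgebra $\mathfrak{gl}_{m|n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectrum of the open spin chains defined by the reflection algebras of $\mathfrak{gl}_{m|n}$. For arbitrary boundary matrices, we show that the transfer matrices generate the centre of the trigonometric Cherednik algebra of type $BC$ at level $0$. We deduce that, outside finitely many explicit hyperplanes of parameters, the joint spectrum is simple up to the symmetry of the chain. For equal boundary matrices, we prove that the Bethe ansatz is complete: the eigenvalues correspond bijectively, with multiplicities, to the solutions of a discrete Wronskian equation. Both results include the homogeneous chain.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

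The {\em reflection algebras} of $\glmn$ are coideal subalgebras of the super Yangian. They go back to Sklyanin \cite{S}. Their structure was studied by Molev and Ragoucy \cite{MR} in the even case, and by Bagnoli and Ko\v{z}i\'{c} \cite{BK} and Lu \cite{Lu} in the super case. Their original purpose is to produce commuting {\em transfer matrices} for open spin chains. The basic example is the homogeneous chain on $(\CC^{m|n})^{\ot L}$ with the Hamiltonian
\beq\label{ham}
2\sum_{l=1}^{L-1}P_{l,l+1}-\frac{1}{\xi'}\,G'_1-\frac{1}{\xi}\,G_L ,
\eeq
where $P$ is the graded permutation and $G,G'$ are even involutions. Two questions arise at once: whether the transfer matrices separate the states, and whether the Bethe ansatz finds all of them.

For periodic chains both questions were answered by Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2} for $\gl_N$, and by Chernyak, Leurent and Volin \cite{CLV} for $\glmn$. For open chains, Bethe equations were derived, e.g., in \cite{S,BR,CYSW}. Separation of variables gives simplicity and completeness results for inhomogeneities in general position \cite{KMN,MN}, an assumption which excludes \eqref{ham}. Wronskian equations for homogeneous open $\gl_2$ chains were proposed in \cite{BGJN,Ne}. To our knowledge, no boundary counterpart of the theorems of \cite{MTV2,CLV} has been proved. The goal of this paper is to prove one.

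In Section \ref{sec2}, we write all the fused transfer matrices in closed form and derive their exchange relations. In Section \ref{sec3}, we show that, for any $G$ and $G'$, they generate the centre of the trigonometric Cherednik algebra of type $BC_L$ at level $0$ (Theorem \ref{centre}). This gives our first main result, Theorem \ref{simple}. For the chain \eqref{ham} with $G'G$ diagonalizable and
$$
\xi+\xi',\ \xi-\xi'\notin\{1-L,\ldots,L-1\},
$$
it states that every joint eigenspace of the transfer matrices is an irreducible module for the centralizer of $G$ and $G'$ in $\glmn$. The matrices $G$ and $G'$ need not commute.

In Section \ref{sec4}, we take $G=G'$ and $\xi+\xi'\notin\ZZ$. Our second main result, Theorem \ref{complete}, identifies the spectrum, for all inhomogeneities $z_1,\ldots,z_L$, with the scheme of solutions of a discrete Wronskian equation. For $\gl_2$ and $G=\diag(1,-1)$ this is the equation
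\begin{multline*}
(u+\xi)(u+\xi')\,Q_+(u-\tfrac12)\,Q_-(u+\tfrac12)-(u-\xi)(u-\xi')\,Q_+(u+\tfrac12)\,Q_-(u-\tfrac12)\\
=c\,u\,(u^2-z_1^2)\cdots(u^2-z_L^2)
\end{multline*}
for monic even polynomials $Q_\pm$. The super case is Corollary \ref{super}. For general pairs $G,G'$ we describe the spectrum through the Cherednik algebra only, and we do not derive Bethe equations.

Several ideas are borrowed. The identification of a Bethe algebra with the centre of a Cherednik algebra was found for the Gaudin model in \cite{MTV3}. The passage from polynomial solutions of a difference equation to Schubert cells follows \cite{MTV2}. Open chains and reflection algebras were related to affine Hecke algebras in \cite{CGM,SV,Lu}. Proposition \ref{induced} is a trigonometric version of a theorem of Bellamy \cite{Bel}, and Lemma \ref{kato} is a form of Kato's criterion \cite{Ka}. Functional relations of the kind proved in Proposition \ref{functional} appear in \cite{CYSW}.

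\section{Transfer matrices for the reflection algebras}\label{sec2}

In this section, we define the transfer matrices and lift them to the group algebra of an affine Weyl group. Next, we establish their exchange and fusion relations.

\subsection{Open spin chain}\label{sub21}

Let $V=\CC^{m|n}$ and $N=m-n$. Fix $\xi,\xi'\in\CC$ and even operators $G,G'$ on $V$ with $G^2=G'^2=1$. Denote their eigenspaces by $V_\pm$ and $V'_\pm$, and let $p$ and $q$ be the superdimensions of $V'_+$ and $V'_-$. Let $\Lambda^k=\Lambda^kV\subset V^{\ot k}$ be the image of the antisymmetrizer, and write $(a)_r=a(a+1)\cdots(a+r-1)$. Define operators $K_k(u)$ and $K'_k(u)$ on $\Lambda^k$ by the scalars
\begin{align*}
\kappa_{ij}(u)&=(-1)^j(u+\xi)_i\,(u-\xi)_j&&\text{on }\Lambda^iV_+\ot\Lambda^jV_-,\\
\kappa'_{ij}(u)&=(-1)^j(u+\xi'-q+j)_i\,(u-\xi'-p+i)_j&&\text{on }\Lambda^iV'_+\ot\Lambda^jV'_-,
\end{align*}
respectively, where $i+j=k$. The change $(G,\xi)\mapsto(-G,-\xi)$ multiplies $K_k$ by $(-1)^k$, and likewise for $K'_k$. We call this the {\em sign symmetry}.

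On $\Lambda^k\ot V^{\ot L}$, let $P_l$ be the sum of the $k$ graded transpositions of the $l$-th factor of $V^{\ot L}$ with the factors of $V^{\ot k}$. Put $R_l(u)=u-P_l$ and
\begin{align*}
B_k(u)&=R_1(u-x_1)\cdots R_L(u-x_L)\,K_k(u)\,R_L(u+x_L)\cdots R_1(u+x_1),\\
t_k(u)&=t_k(u;x)=\str_{\Lambda^k}\big(K'_k(u)\,B_k(u)\big),\qquad k\geqslant0.
\end{align*}
The operators $t_k(u)$ on $V^{\ot L}$ are the {\em transfer matrices}. In particular, $t_0(u)$ equals
$$
\varphi(u)=(u^2-x_1^2)\cdots(u^2-x_L^2).
$$
We have $K_1(u)=uG+\xi$. Hence, up to a scalar factor, $B_1(u)$ is the usual solution of the reflection equation and of the unitarity condition, and $t_1(u)$ is Sklyanin's transfer matrix. By Lemma \ref{fusion} below, $B_k(u)$ arises from $B_1(u)$ by the fusion procedure \cite{MeN}. The {\em Bethe algebra} is the algebra generated by the coefficients of all $t_k(u)$.

Let $\Gamma=\langle g,g'\mid g^2=g'^2=1\rangle$ act on $V$ by $G$ and $G'$. The group $\Wh=\Gamma^L\rtimes S_L$ acts on $V^{\ot L}$. It is the affine Weyl group of type $C_L$, with the simple reflections
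$$
\sigma_0=g'_1,\qquad\sigma_l=(l,l+1)\quad\text{for }0<l<L,\qquad\sigma_L=g_L.
$$
The subgroup $W=\langle\sigma_1,\ldots,\sigma_L\rangle$ is the hyperoctahedral group, and the elements $y_l=g'_lg_l$ generate the translations. Thus $\CC\Wh=\CC[y^{\pm1}]\rtimes W$.

The product of $K'_k(u)B_k(u)$ with the antisymmetrizer comes from the group algebra of $\Gamma^{k+L}\rtimes S_{k+L}$. The partial supertrace of an element of this group is an element of $\Wh$ times a product of numbers $\str_V\gamma$, $\gamma\in\Gamma$. We may therefore regard $t_k(u)$ as an element of $\CC[u,x]\ot\CC\Wh$ which depends polynomially on these numbers. In particular, $t_k(u;z)$ acts on every $\Wh$-module for every $z\in\CC^L$.

It suffices to check an identity between such elements on $V^{\ot L}$ for all purely even $V$. Indeed, finitely many elements of $\Wh$ act independently once $V$ contains $L$ copies of the regular representation of a large finite quotient of $\Gamma$. The characters of such $V$ are Zariski dense among the functions on any finite set of conjugacy classes of $\Gamma$.

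\subsection{Exchange and fusion relations}

Let $V$ be even, with a chosen basis. Denote by $\psi_a^*$ and $\psi_a$ the creation and annihilation operators on $\bigoplus_k\Lambda^k$. The $(b,a)$ entry of $P_l$, as a matrix in the $l$-th factor, is $\psi_a^*\psi_b$. For $X\in\ndo\Lambda^k$ the $(b,a)$ entry of $R(u-x)XR(u+x)$ is thus
\beq\label{rba}
\Rc_{ba}(x)X=(u^2-x^2)\delta_{ab}X-(u-x)X\psi_a^*\psi_b-(u+x)\psi_a^*\psi_bX+\sum_c\psi_c^*\psi_bX\psi_a^*\psi_c.
\eeq
The matrix entries of $t_k(u)$ are
\beq\label{entries}
\tr\big(K'_k(u)\cdot\Rc_{b_1a_1}(x_1)\cdots\Rc_{b_La_L}(x_L)K_k(u)\big).
\eeq

\begin{lem}\label{boundary}
{\rm(1)} If $G=\diag(\varepsilon_a)$, then $X=K_k(u)$ satisfies
\beq\label{right}
(x\varepsilon_a+\xi)\,\Rc_{ba}(x)X=(x\varepsilon_b+\xi)\,\Rc_{ba}(-x)X.
\eeq
{\rm(2)} If $G'=\diag(\varepsilon_a)$, then the functional $\chi(X)=\tr(K'_k(u)X)$ satisfies
\begin{multline}\label{dual}
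\chi(\Rc_{ba}(x)X)=(u^2-x^2)\delta_{ab}\,\chi(X)\\
-(2u-N+k-1)\Big(\xi'+\tfrac{(u+x)\varepsilon_a+(u-x)\varepsilon_b}{2}\Big)\tr\big(K'_{k-1}(u+1)\psi_bX\psi_a^*\big),
\end{multline}
and consequently
\beq\label{left}
(x\varepsilon_b+\xi')\,\chi\circ\Rc_{ba}(x)=(x\varepsilon_a+\xi')\,\chi\circ\Rc_{ba}(-x).
\eeq
{\rm(3)} For generic $u$, equations \eqref{right} and \eqref{left} determine $X$ and $\chi$ up to scalars.
\end{lem}

\begin{proof}
For $\varepsilon_a=\varepsilon_b$, equation \eqref{right} says that $X$ commutes with $\psi_a^*\psi_b$. This means that $X$ acts by a scalar $X_{ij}$ on each $\Lambda^iV_+\ot\Lambda^jV_-$. Let $\varepsilon_a=1$ and $\varepsilon_b=-1$. On the component $(i,j+1)$ we have
$$
\Rc_{ba}(x)X=-\big((u-x+j)X_{i+1,j}+(u+x+i)X_{i,j+1}\big)\psi_a^*\psi_b.
$$
Equation \eqref{right} says that this linear function of $x$ vanishes at $x=\xi$. This is a two-term recursion, and $\kappa_{ij}(u)$ solves it. The remaining case follows by the sign symmetry.

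Now write $\chi=\tr(X'\,\cdot\,)$. For equal signs, \eqref{left} again says that $X'$ acts by scalars $X'_{ij}$. By \eqref{rba}, we then have
$$
\chi(\Rc_{ba}(x)X)=(u^2-x^2)\delta_{ab}\,\chi(X)+\tr(Y\psi_bX\psi_a^*),
$$
where $Y$ acts on the component $(i,j)$ of $\Lambda^{k-1}$ by
$$
-(u-x)X'_{(b)}-(u+x)X'_{(a)}+(p-i)X'_{i+1,j}+(q-j)X'_{i,j+1}.
$$
Here $X'_{(a)}$ is $X'_{i+1,j}$ if $\varepsilon_a=1$, and $X'_{i,j+1}$ otherwise. Put $\alpha=u+\xi'-q+j$ and $\beta=u-\xi'-p+i$. For unequal signs, \eqref{left} is the recursion $\beta X'_{i+1,j}+\alpha X'_{i,j+1}=0$. This completes the proof of (3). Finally, \eqref{dual} follows from
\begin{gather*}
\kappa'_{i+1,j}(u)=\alpha\,\kappa'_{ij}(u+1),\qquad\kappa'_{i,j+1}(u)=-\beta\,\kappa'_{ij}(u+1),\\
(p-i)\alpha-(q-j)\beta=u(\alpha-\beta)-\xi'(\alpha+\beta),\qquad\alpha+\beta=2u-N+k-1.\qedhere
\end{gather*}
\end{proof}

Set
$$
(\alpha_0,c_0)=(-x_1,-\xi'),\qquad(\alpha_l,c_l)=(x_l-x_{l+1},1)\quad(0<l<L),\qquad(\alpha_L,c_L)=(x_L,-\xi),
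$$
and let $s_l$ be the linear reflection of the $x$-space in the hyperplane $\alpha_l=0$.

\begin{pro}\label{exchange}
For $l=0,\ldots,L$ we have in $\CC[u,x]\ot\CC\Wh$
$$
t_k(u;x)\,(\alpha_l\sigma_l-c_l)=(\alpha_l\sigma_l-c_l)\,t_k(u;s_lx).
$$
\end{pro}

\begin{proof}
We may assume that $V$ is even. The cases $l=L$ and $l=0$ follow from \eqref{entries}, \eqref{right} and \eqref{left}. For $0<l<L$, the identity $[P_l,P_{l+1}]=\sigma_l(P_l-P_{l+1})$ gives the Yang--Baxter equation
\beq\label{ybe}
R_l(a)\,R_{l+1}(b)\,(b-a-\sigma_l)=(b-a-\sigma_l)\,R_{l+1}(b)\,R_l(a).
\eeq
It remains to apply \eqref{ybe} to both products of $R$-matrices in $B_k(u)$.
\end{proof}

Let $\theta^*\colon\Lambda^{k-1}\ot V\to\Lambda^k$ be the map $\omega\ot v_a\mapsto\psi_a^*\omega$, and let $\theta=\sum_a\psi_a\ot v_a$. On $\Lambda^{k-1}\ot V$ we have $R(u)=u-1+\theta\theta^*$.

\begin{lem}\label{fusion}
Let $B_{k-1}$ and $B_1$ act on the first and on the second factor of $\Lambda^{k-1}\ot V$, and on the same $V^{\ot L}$. Then
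$$
\theta^*\,B_{k-1}(u+1)\,R(2u+1)\,B_1(u)=(2u+k)\,\varphi(u+1)\,B_k(u)\,\theta^*.
$$
\end{lem}

\begin{proof}
For $L=0$, by the sign symmetry, this reduces to the elementary identity
$$
(u+\xi)\big((2u+i+1)\,\kappa_{ij}(u+1)+j\,\kappa_{i+1,j-1}(u+1)\big)=(2u+i+j+1)\,\kappa_{i+1,j}(u).
$$
Now add a site $l$, and let $R_l^{(k)}$ be its $R$-matrix with $\Lambda^k$. By \eqref{ybe}, we can reverse the middle product $R_l^{(k-1)}(u+1+x_l)R(2u+1)R_l^{(1)}(u-x_l)$. The induction step then follows from
$$
\theta^*R_l^{(k-1)}(v+1)R_l^{(1)}(v)=(v+1)R_l^{(k)}(v)\,\theta^*,
$$
which holds because $\theta^*P_l^{(k-1)}P_l^{(1)}=-\theta^*P_l^{(k-1)}$ by antisymmetry.
\end{proof}

\begin{rem}\label{theta}
Apply \eqref{dual} with $k=1$ to the sites $1,\ldots,L$ in turn. This shows that the element
$$
\Theta(u)=\frac{t_1(u)-\varphi(u)\str\big(K'_1(u)K_1(u)\big)}{2u-N}\in\CC[u,x]\ot\CC\Wh
$$
does not depend on $V$. At $x=0$ we have $\Theta(0)=-\xi\xi'$, and $-\Theta'(0)/\Theta(0)$ is the Hamiltonian \eqref{ham}. For $L=1$ and $G=G'$, it acts by $\Theta(u)=-(uG+\xi)(uG+\xi')$.
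\end{rem}

\section{Bethe algebra and the Cherednik algebra}\label{sec3}

In this section, we identify the Bethe algebra with the centre of a Cherednik algebra. As an application, we prove the simplicity of the spectrum. The space $V$ and the involutions $G,G'$ are arbitrary.

\subsection{Centre of the Cherednik algebra}

The {\em trigonometric Cherednik algebra at level $0$} is the algebra $H$ generated by $\CC[x]$ and $\CC\Wh$ subject to the relations
$$
\sigma_lf=(s_lf)\,\sigma_l+c_l\,\frac{f-s_lf}{\alpha_l},\qquad f\in\CC[x],\quad l=0,\ldots,L.
$$
We recall two standard facts; see \cite{Ch,E}. First, multiplication identifies $\CC[x]\ot\CC\Wh$ with $H$. For the filtration by degree in $x$ we have $\gr H=\CC[x,y^{\pm1}]\rtimes W$. Second, $H$ embeds in $\CC(y)[\pi_1,\ldots,\pi_L]\rtimes W$, where the $\pi_i$ commute with each other and with $y$, by the Dunkl operators
\begin{multline}\label{dunkl}
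x_i=\pi_i+\frac{2y_i(\xi'+\xi y_i)}{1-y_i^2}\,g_i+\sum_{j>i}\frac{y_i}{y_i-y_j}\,(ij)+\sum_{j<i}\frac{y_j}{y_i-y_j}\,(ij)\\
+\sum_{j\neq i}\frac{y_iy_j}{y_iy_j-1}\,g_ig_j(ij).
\end{multline}
Let $Z$ be the centre of $H$ and $e$ the symmetrizer of $W$. By the first fact, we can regard $t_k(u)$ as an element of $H[u]$.

\begin{thm}\label{centre}
For every $V$, the coefficients of $t_k(u)$, $k\geqslant0$, generate $Z$. Moreover, $eHe=Ze$.
\end{thm}

\begin{proof}
Let $t=t_k(u)$. By the defining relations, the element $\alpha_l(\sigma_lt-t\sigma_l)$ of $H[u]$ corresponds to
$$
(\alpha_l\sigma_l-c_l)\,t(s_lx)-t(x)\,(\alpha_l\sigma_l-c_l)\in\CC[u,x]\ot\CC\Wh.
$$
So $t$ commutes with $\Wh$ by Proposition \ref{exchange}. An element of $\CC(y)[\pi]\rtimes W$ which commutes with all $y_i$ lies in the commutative algebra $\CC(y)[\pi]$. If it also commutes with $W$, it is central. Hence $t\in Z[u]$.

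Expand $t_k(u)/(u^{2k}\varphi(u))$ in powers of $u^{-1}$. The leading coefficients of $K_k$ and $K'_k$ are $G^{\ot k}$ and $G'^{\ot k}$. Therefore, the coefficient of $u^{-r-1}$ has degree at most $r$ in $x$, and only the terms linear in the $P_l$ contribute to the degree $r$ (apart from a scalar if $r=0$). Put $C=G'G$ and $e_j=\str_{\Lambda^j}C=\str_{\Lambda^j}C^{-1}$. We have
$$
\str_{\Lambda^k}(C^{\ot k}P_l)=\sum_{b=1}^k(-1)^{b-1}e_{k-b}\,y_l^b,
$$
and similarly for $C^{-1}$. So the symbol of that coefficient is
$$
\sum_{b=1}^k(-1)^be_{k-b}\,p_{r,b},\qquad\text{where}\qquad p_{r,b}=\sum_{l=1}^Lx_l^r\big(y_l^{-b}+(-1)^ry_l^b\big).
$$
As $e_0=1$, we obtain all $p_{r,b}$ with $b\geqslant1$. The coefficients of $t_0(u)$ give $\CC[x]^W$, and hence all $p_{r,0}$. The polarized power sums $p_{r,b}$ generate $\CC[x,y^{\pm1}]^W$. This algebra is the centre of $\gr H$, so it contains $\gr Z$. The first assertion follows, along with the equality $\gr Z=\CC[x,y^{\pm1}]^W$. The second follows from $\gr eHe=\CC[x,y^{\pm1}]^We$.
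\end{proof}

\subsection{Induced modules}

Let $E$ be a finite-dimensional irreducible $\Wh$-module. Set
$$
\Delta(E)=H\ot_{\CC\Wh}E=\CC[x]\ot E,\qquad M_E=e\Delta(E),
$$
and let $\Bc_E$ be the image of $Z$ in $\ndo M_E$. We view the elements of $\Delta(E)$ as $E$-valued polynomials. As $t_k(u)$ is central, it acts by $F(x)\mapsto t_k(u;x)F(x)$. By Theorem \ref{centre}, $\Bc_E$ is the image of the Bethe algebra for any choice of $V$.

We call $E$ {\em nonresonant} if the following holds for each of the two signs:
$$
\text{if }\pm1\text{ is an eigenvalue of }y_1\text{ on }E,\quad\text{then}\quad\xi\pm\xi'\notin\{1-L,\ldots,L-1\}.
$$

We need some facts on the rational Cherednik algebra $H_0$ at level $0$ of a real reflection group $W_0$ acting on $\CC^L$. It is generated by $W_0$, coordinates $\eta_i$ of degree $-1$ and Dunkl operators of degree $1$. Let $Z_0$ be its centre and $e_0$ the symmetrizer. By \cite{EG}, we have $e_0H_0e_0=Z_0e_0$, and the smooth locus of $\operatorname{Spec}Z_0$ has dimension $2L$ and carries a symplectic form of degree $0$. At a smooth point $\mathfrak n$, the quotient $H_0/\mathfrak nH_0$ is a matrix algebra, and its simple module is the regular representation of $W_0$. The variety $\operatorname{Spec}Z_0$ is smooth for symmetric groups with nonzero parameter \cite{EG}. It is also smooth for the hyperoctahedral group of rank $r$ with the Dunkl operators
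\beq\label{ratdunkl}
\pi_i+\frac{c}{\eta_i}\,g_i+\sum_{j\neq i}\Big(\frac{1}{\eta_i-\eta_j}\,(ij)+\frac{1}{\eta_i+\eta_j}\,g_ig_j(ij)\Big),
\eeq
provided that $c\notin\{1-r,\ldots,r-1\}$; see \cite{Go,Ma}.

\begin{pro}\label{induced}
If $E$ is nonresonant, then $\Bc_E$ is a polynomial algebra in $L$ variables and $M_E$ is a free $\Bc_E$-module of rank one. If $E'\not\cong E$ is also irreducible and nonresonant, then no character of $Z$ factors through both $\Bc_E$ and $\Bc_{E'}$.
\end{pro}

\begin{proof}
The eigenvalues of $y$ on $E$ form an orbit $Wa\subset(\CC^\times)^L$. The module $E$ is induced from its $a$-eigenspace $E_0$, which is an irreducible module for the stabilizer $W_0$ of $a$. The maximal ideal $\mathfrak m$ of this orbit in $\CC[y^{\pm1}]^W\subset Z$ annihilates $\Delta(E)$. In particular, $Z$ separates different orbits.

We first reduce to the rational case as in \cite{BE,E}. Choose $a$ so that $a_ia_j=1$ only if $a_i=\pm1$. Then $W_0$ is a product of symmetric groups and of the hyperoctahedral groups of the coordinates equal to $1$ and to $-1$. Extend the scalars from $\CC[y^{\pm1}]^W$ to its completion at $\mathfrak m$, and denote this operation by a tilde. Put $y_i=a_ie^{\eta_i}$, and let $1_a$ be the idempotent of the point $a$. The algebra $\CC[y^{\pm1}]\rtimes W$ becomes a matrix algebra over $\CC[[\eta]]\rtimes W_0$.

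A coefficient in \eqref{dunkl} has a pole at $a$ only if its reflection lies in $W_0$. The polar parts are those of \eqref{ratdunkl}, with $c=-(\xi\pm\xi')$ for $a_i=\pm1$. Hence $\widetilde H$ is a matrix algebra over $1_a\widetilde H1_a=\widetilde H_0$, where $H_0$ is the rational Cherednik algebra of $W_0$ with these parameters. This identifies $e\widetilde He$ with $e_0\widetilde H_0e_0$, and $1_a\Delta(E)$ with the Verma module
$$
\Delta_0=H_0\ot_{\CC[\eta]\rtimes W_0}E_0,\qquad\text{where}\quad\eta_iE_0=0.
$$
Since $\mathfrak m$ acts by zero and $eHe=Ze$, we obtain $M_E\cong e_0\Delta_0$, with $\Bc_E$ corresponding to the image of $Z_0$. By nonresonance, $\operatorname{Spec}Z_0$ is smooth.

The rest of the argument is that of \cite{Bel}. The graded module $\Delta_0$ is generated by its lowest component $E_0$, which is irreducible. So the endomorphism algebra of any nonzero graded quotient of $\Delta_0$ is nonnegatively graded, with only scalars in degree $0$. In particular, this holds for the image $\overline Z$ of $Z_0$ in $\ndo\Delta_0$. Let $\mathfrak n\subset Z_0$ be the preimage of its ideal of positive degree. The module $\Delta_0/\mathfrak n\Delta_0$ is a nonzero multiple of the simple $H_0/\mathfrak nH_0$-module. Its endomorphism algebra is local, so it is simple. Hence $e_0\Delta_0/\mathfrak ne_0\Delta_0$ is one-dimensional, and $e_0\Delta_0$ is cyclic by the graded Nakayama lemma.

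The algebra $\overline Z$ is generated by lifts of a basis of the positive degree part of $\mathfrak n/\mathfrak n^2$. This part is isotropic, so $L$ generators suffice. On the other hand, the invariant polynomials in the Dunkl operators act faithfully on $e_0\Delta_0$, so $\Bc_E$ has Krull dimension at least $L$. Thus $\overline Z=\Bc_E$ is a polynomial algebra in $L$ variables.

Finally, the grading contracts $\operatorname{Spec}\overline Z$ to the point $\mathfrak n$. If the spectra for $E$ and $E'$ meet, they therefore have the same point $\mathfrak n$. The simple module at $\mathfrak n$ determines $E_0$ as the subspace annihilated by all $\eta_i$. Hence $E\cong E'$.
\end{proof}

\subsection{Simplicity of the spectrum}

We call $z\in\CC^L$ {\em admissible} if
$$
z_i\pm z_j\neq-1\quad\text{for }i<j\qquad\text{and}\qquad z_i\neq\xi\quad\text{for all }i.
$$
For instance, $z=0$ is admissible if $\xi\neq0$. Let $\mathfrak m_z\subset\CC[x]^W$ be the maximal ideal of $z$.

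\begin{lem}\label{kato}
For admissible $z$, evaluation at $z$ is an isomorphism $M_E/\mathfrak m_zM_E\to E$.
\end{lem}

\begin{proof}
The positive roots are $x_i\pm x_j$, $i<j$, with $c_\alpha=1$, and $x_i$, with $c_\alpha=-\xi$. Let $m_\alpha$ be the multiplicity of the eigenvalue $-1$ of the corresponding reflection of $W$ on $E$. The module $\gr M_E=(\CC[x]\ot E)^W$ is free over $\CC[x]^W$ of rank $\dim E$. The determinant of its homogeneous basis is proportional to $\prod_{\alpha>0}\alpha^{m_\alpha}$; see \cite{Gu}. Lift this basis to $M_E$. Its determinant $d(x)$ is nonzero of degree $\sum m_\alpha$.

Every $F\in M_E$ satisfies
$$
(\alpha_l\sigma_l-c_l)F(s_lx)=(\alpha_l-c_l)F(x),\qquad l=1,\ldots,L.
$$
So $F(x)$ is fixed by $\sigma_l$ on the hyperplane $\alpha_l=-c_l$. Let $\beta=w\alpha_l$ be any positive root. Iterating the relation along a reduced word for $w$ gives $F(x)=\Phi(x)F(w^{-1}x)$. Here $\Phi$ is a product of factors $(\alpha\sigma-c_\alpha)/(\alpha-c_\alpha)$ with positive roots $\alpha\neq\beta$. Thus, at a generic point of the hyperplane $\beta=-c_\beta$, the values $F(x)$ span a subspace of codimension at least $m_\beta$. Comparing degrees, we find that $d(x)$ is proportional to $\prod_{\alpha>0}(\alpha+c_\alpha)^{m_\alpha}$.
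\end{proof}

We are now ready to prove the first main result.

\begin{thm}\label{simple}
Let $E$ be an irreducible nonresonant $\Wh$-module and let $z$ be admissible.

{\rm(1)} The image of the Bethe algebra at $x=z$ in $\ndo E$ is the complete intersection $\Bc_E/\mathfrak m_z\Bc_E$, and $E$ is its regular representation. In particular, this image is a maximal commutative subalgebra, and each joint eigenspace is one-dimensional.

{\rm(2)} Non-isomorphic irreducible nonresonant modules have no common joint eigenvalue.

{\rm(3)} Suppose that $G'G$ is diagonalizable. Suppose also that $\xi\pm\xi'\notin\{1-L,\ldots,L-1\}$ whenever $\pm1$ is its eigenvalue. Then every joint eigenspace of the $t_k(u;z)$ in $V^{\ot L}$ is an irreducible module for the centralizer $\mathfrak s$ of $G$ and $G'$ in $\glmn$.
\end{thm}

\begin{proof}
By Proposition \ref{induced} and Lemma \ref{kato}, $E\cong\Bc_E/\mathfrak m_z\Bc_E$ as a $Z$-module. This is a finite-dimensional quotient of a polynomial algebra in $L$ variables by $L$ equations. Hence it is Gorenstein, so each local factor has a one-dimensional socle. This proves (1), and (2) is contained in Proposition \ref{induced}.

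In (3), $V$ is a semisimple $\Gamma$-module, $V=\bigoplus_\rho\rho\ot V_\rho$, and $\mathfrak s=\bigoplus_\rho\gl(V_\rho)$. By Schur--Weyl duality \cite{BeRe}, $V^{\ot L}$ is a direct sum of modules $E\ot S_E$. Here the $E$ are pairwise non-isomorphic irreducible $\Wh$-modules and the $S_E$ are irreducible $\mathfrak s$-modules. It remains to apply (1) and (2).
\end{proof}

\begin{rem}\label{allz}
For arbitrary $z$, every element of $Z$ has the same characteristic polynomial on $E$ as on $\Bc_E/\mathfrak m_z\Bc_E$. Indeed, both depend polynomially on $z$, and they agree for admissible $z$. Some condition on $\xi\pm\xi'$ is necessary in (3): for $L=1$, $G=G'$ and $\xi+\xi'=0$, the Bethe algebra acts on $V$ by scalars; see Remark \ref{theta}.
\end{rem}

\begin{kor}\label{real}
In the setting of Theorem \ref{simple} {\rm(3)}, let $G$ and $G'$ be Hermitian, $\xi,\xi'\in\mathbb R$, $\xi\neq0$ and $z\in(i\mathbb R)^L$. Then the transfer matrices are simultaneously diagonalizable. They have exactly $\dim E$ distinct joint eigenvalues on each constituent $E$ of $V^{\ot L}$, and these are polynomials with real coefficients.
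\end{kor}

\begin{proof}
The anti-automorphism $w\mapsto w^{-1}$ reverses the order of the factors in $B_k(u)$, so it takes $t_k(u;x)$ to $t_k(u;-x)$. As $\Wh$ acts unitarily, $t_k(u;z)$ is Hermitian for real $u$. The point $z$ is admissible.
\end{proof}

\section{Completeness of the Bethe ansatz}\label{sec4}

In this section, we assume that $G=G'$, and we describe the algebras $\Bc_E$ by a Wronskian equation. Until Corollary \ref{super}, the space $V=\CC^N$ is even, so that $p=\dim V_+$ and $q=\dim V_-$. The group $\Wh$ acts on $V^{\ot L}$ through $W$, and
$$
V^{\ot L}=\bigoplus_{(\lambda,\mu)}E_{\lambda\mu}\ot S_\lambda(V_+)\ot S_\mu(V_-).
$$
The sum is over the pairs of partitions with $|\lambda|+|\mu|=L$ and with at most $p$ and $q$ rows, respectively. We call them simply {\em bipartitions of $L$}.

\subsection{Functional relations}

For $k=0,\ldots,N$ put $\nu_k(u)=(u+\xi-q)_k(u+\xi'-q)_k$ and
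$$
\tau_k(u)=\frac{\nu_q(u)}{\nu_k(u)}\,t_k(u),\qquad\omega_k(u)=\frac{2u+2k-N-1}{(2u+k-N-1)_{N+1}},\qquad d_k(u)=\omega_k(u)\,\tau_k(u).
$$
For $k>q$, the operators $K_k$ and $K'_k$ are divisible by $(u+\xi)_{k-q}$ and $(u+\xi')_{k-q}$, respectively. So every $\tau_k$ is a polynomial in $u,\xi,\xi'$. Its leading term in $u$ is $\binom Nku^{2L+2q}$. Also, we have
\beq\label{ends}
\tau_0(u)=\nu_q(u)\varphi(u),\qquad\tau_N(u)=\nu_q(1-u)\varphi(u-1),\qquad\omega_{N-k}(1-u)=(-1)^N\omega_k(u).
\eeq

\begin{pro}\label{functional}
The following relations hold on $V^{\ot L}$.

{\rm(1)} For $x=x_1$ we have $d_k(x)=d_{k-1}(x+1)\,A$, $k=1,\ldots,N$, where $A$ does not depend on $k$.

{\rm(2)} If $2u+k+l=N+1$, then $\tau_k(u)/\binom Nk=\tau_l(u)/\binom Nl$.

{\rm(3)} We have $\tau_{N-k}(1-u)=\tau_k(u)$.
\end{pro}

\begin{proof}
(1) Let $B_k^\circ$ denote $B_k$ for the sites $2,\ldots,L$, and let $\varphi^\circ$ be the corresponding polynomial. Regard the first site as the auxiliary space of $B_1^\circ$. As $R_1(1)=\theta\theta^*$, Lemma \ref{fusion} gives
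$$
t_{k-1}(x+1)\,B_1^\circ(x)=(2x+k)\,\varphi^\circ(x+1)\,\tr_{\Lambda^{k-1}}\big(K'_{k-1}(x+1)\,\theta B_k^\circ(x)\theta^*\big).
$$
By \eqref{dual} with $u=x$, we have
$$
t_k(x)=-(2x-N+k-1)\,\tr_{\Lambda^{k-1}}\big(K'_{k-1}(x+1)\,\theta B_k^\circ(x)\theta^*\big)\,(xG'_1+\xi').
$$
It remains to note that $\omega_k(x)/\omega_{k-1}(x+1)=(2x+k)/(2x-N+k-1)$ and that $\nu_k(x)/\nu_{k-1}(x+1)=\nu_1(x)$.

(2) Let $r=k-l>0$. Put $\partial X=\sum_c\psi_cX\psi_c^*$ and $\partial^*X=\sum_c\psi_c^*X\psi_c$. These maps are adjoint for the trace form. For $X\in\ndo\Lambda^k$, formula \eqref{rba} and the anticommutation relations give
$$
\partial\,\Rc_{ba}(x)X=\Rc_{ba}(x)\,\partial X+(N-2k+2-2u)\,\psi_bX\psi_a^*.
$$
The map $X\mapsto\psi_bX\psi_a^*$ commutes with $\partial$. After $r$ steps, the coefficient of the extra term is $r(N+1-k-l-2u)=0$. Thus $\partial^r$ commutes with all $\Rc_{ba}(x)$.

Write $a^{\underline r}=a(a-1)\cdots(a-r+1)$. The Pfaff--Saalsch\"utz summation says that
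$$
\sum_{s=0}^r(-1)^{r-s}\binom rsP^{\underline s}\,Q^{\underline{r-s}}\,(a)_s(b)_{r-s}=(P+Q)^{\underline r}\,(a-Q)_r\qquad\text{if }a+b=P+Q+1-r.
$$
On the components $(i,j)$ we have
$$
(\partial X)_{ij}=(p-i)X_{i+1,j}+(q-j)X_{i,j+1},\qquad(\partial^*X)_{ij}=iX_{i-1,j}+jX_{i,j-1}.
$$
Use the summation with $(P,Q,a,b)=(p-i,\,q-j,\,u+\xi+i,\,u-\xi+j)$ and with $(P,Q,a,b)=(i,\,j,\,1-u+\xi'+p-i,\,1-u-\xi'+q-j)$. We obtain, respectively,
$$
\partial^rK_k=(N-l)^{\underline r}\,(u+\xi-q+l)_r\,K_l,\qquad(u+\xi'-q+l)_r\,\partial^{*r}K'_l=k^{\underline r}\,K'_k.
$$
By \eqref{entries}, this gives $(N-l)^{\underline r}\,t_l\,\nu_k/\nu_l=k^{\underline r}\,t_k$, which is (2).

(3) The operators $\Rc_{ba}(x)$ make $\ndo\Lambda^k=\Lambda^k\ot(\Lambda^k)^*$ a tensor product of two evaluation modules for the Yangian of $\gl_N$. Under the identification $\Lambda^{N-k}\cong(\Lambda^k)^*$, the $R$-matrix $R(1-v)$ becomes $-R(v)^t$, where $t$ is the transposition in the auxiliary space. So the module attached to $(N-k,1-u)$ is the tensor product of the same two modules in the opposite order. For generic $u$ the two products are irreducible and isomorphic; see \cite[Ch.~6]{Mol}. By Lemma \ref{boundary} (3) and \eqref{entries}, we get
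$$
\tau_{N-k}(1-u)=C_k(u)\,\tau_k(u),
$$
where the scalar $C_k(u)$ does not depend on $L$ and $x$. It is a rational function with $C_k(\infty)=1$, and $C_0=C_N=1$ by \eqref{ends}.

To find it, take $L=1$. All $t_k(u)$ are then diagonal and even in $x=x_1$. Also, $t_{k-1}(x+1)\neq0$ for $1\leqslant k\leqslant N$, since its leading term in $x$ is $2\binom{N-1}{k-1}x^{2k-1}$. Apply (1) at $x$ with the index $k$, and at $-x$ with the index $N-k+1$. This gives $C_{k-1}(x+1)=A(x)A(-x)C_k(x)$. Hence $C_k(x)=C_1(x)C_{k-1}(x+1)$, and $C_1(x)C_1(x+1)\cdots C_1(x+N-1)=1$. So $C_1$ has neither zeros nor poles, and all $C_k$ equal $1$.
\end{proof}

\subsection{Baxter operator}

Put $\zeta=(u-\frac{N+1}2)^2$ and define the difference operator
$$
Df(u)=\sum_{k=0}^N(-1)^kd_k(u)\,f(u+k).
$$

\begin{lem}\label{baxter}
{\rm(1)} If $f\in\CC[\zeta]$, then $Df$ is a polynomial in $(u-\frac12)^2$.

{\rm(2)} We have $Du^s=u^{s+2L-2p}\big(I(s)+O(u^{-1})\big)$, where $I(s)$ is a polynomial in $s$ of degree $N$ with the leading coefficient $(-1/2)^N$.
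\end{lem}

\begin{proof}
(1) The poles of $\omega_k$ are simple and lie at $2u+k+l=N+1$ with $0\leqslant l\leqslant N$, $l\neq k$. At such a point, the residue of $(-1)^k\binom Nk\omega_k$ is $(-1)^{k+l}(k-l)\binom Nk\binom Nl/(2\,N!)$, which is antisymmetric in $k$ and $l$. Moreover, $f(u+k)=f(u+l)$ there. So the poles cancel by Proposition \ref{functional} (2). The symmetry $Df(1-u)=Df(u)$ follows from Proposition \ref{functional} (3) and \eqref{ends}.

(2) Let $\mathcal A$ be the algebra of series $\sum_{r\geqslant0}a_ru^{-r}$ in which $a_r$ has degree at most $2r$ in the $\psi_a,\psi_a^*$, with coefficients in $\ndo V^{\ot L}[x,s]$. Regard $i$, $j$ and $k$ as number operators, which have degree $2$. The algebra $\mathcal A$ contains
$$
(1+k/u)^s,\qquad\frac{\omega_k(u)}{\omega_0(u)},\qquad\frac{R_l(u+x_l)}{u+x_l},\qquad K_k(u)^{-1}\,\frac{R_l(u-x_l)}{u-x_l}\,K_k(u).
$$
For the last series, note that conjugation by $K_k$ multiplies $\psi_a^*\psi_b$ by $1$ or by $-\big((u-\xi+j)/(u+\xi+i)\big)^{\pm1}$. Furthermore, $\mathcal A$ contains
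$$
\frac{K'_k(u)K_k(u)}{\nu_k(u)}=\frac{(u+\xi)_i}{(u-\xi'-p)_i}\cdot\frac{(u-\xi)_j}{(u+\xi'-q)_j}\cdot\frac{(u-\xi'-p)_k}{(u+\xi-q)_k},
$$
because the coefficient of $u^{-r}$ in $\log\big((u+a)_i/(u+b)_i\big)$ is a polynomial in $i$ of degree at most $r$. Therefore, $Du^s/(u^s\omega_0\tau_0)$ is the image of an element of $\mathcal A$ under $\sum_k(-1)^k\tr_{\Lambda^k}$. This functional vanishes on the elements of degree less than $2N$, so the image is $O(u^{-N})$. We have $\omega_0\tau_0\sim2^{-N}u^{2L+2q-N}$. The highest power of $s$ in $I(s)$ comes from $\sum_k(-1)^k\binom Nk\binom sNk^N$.
\end{proof}

By the sign symmetry, the transfer matrices do not change if we reverse the signs of $G,\xi,\xi'$ and interchange $p$ and $q$. This produces a second operator $D^-$, for which Lemma \ref{baxter} holds with $q$ in place of $p$. Let $\gamma(u)=u^{2(\xi+\xi'+p-q)}(1+O(u^{-1}))$ be the formal series such that
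$$
\frac{\gamma(u+1)}{\gamma(u)}=\frac{(u+\xi-q)(u+\xi'-q)}{(u-\xi-p)(u-\xi'-p)}.
$$
Then $D^-f=0$ if and only if $D(\gamma f)=0$.

\subsection{Wronskian equation}

From now on, $\xi+\xi'\notin\ZZ$. Let $U=(U_+,U_-)$ be a pair of subspaces of $\CC[\zeta]$ of dimensions $p$ and $q$. They have unique bases of monic polynomials $f_1^+,\ldots,f_p^+$ and $f_1^-,\ldots,f_q^-$ in reduced echelon form. Their degrees in $\zeta$ are $\lambda_i+p-i$ and $\mu_j+q-j$ for some partitions $\lambda$ and $\mu$. The pairs with given $\lambda$ and $\mu$ form a product of Schubert cells $\Omega_{\lambda\mu}\cong\CC^{|\lambda|+|\mu|}$.

Let $F_1,\ldots,F_N$ be the series $f_i^+$ and $\gamma f_j^-$. Their leading exponents in $u$ are
\beq\label{exponents}
2(\lambda_i+p-i)\qquad\text{and}\qquad2(\mu_j+p-j+\xi+\xi'),
\eeq
and they are pairwise distinct. Set
$$
\Wr_k(U)=\det\big(F_a(u+b)\big)_{1\leqslant a\leqslant N,\ 0\leqslant b\leqslant N,\ b\neq k},\qquad k=0,\ldots,N.
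$$
If $s_1,\ldots,s_N$ are the exponents \eqref{exponents}, the leading term of $\Wr_0(U)$ is
$$
\prod_{a<b}(s_b-s_a)\,u^{s_1+\cdots+s_N-N(N-1)/2}.
$$
Let $U^\circ$ be the unique point of $\Omega_{\varnothing\varnothing}$. The {\em Wronskian Bethe equation} is
\beq\label{wronski}
\Wr_0(U)=c\,\Wr_0(U^\circ)\,(u^2-z_1^2)\cdots(u^2-z_L^2),\qquad c\in\CC^\times.
\eeq
By the leading terms, every solution lies in a cell with $|\lambda|+|\mu|=L$, and $c$ depends only on the cell.

\begin{thm}\label{complete}
Let $G=G'$ and $\xi+\xi'\notin\ZZ$. For every bipartition $(\lambda,\mu)$ of $L$ there is an isomorphism $\Bc_{E_{\lambda\mu}}\cong\CC[\Omega_{\lambda\mu}]$ under which
\beq\label{eigen}
\varphi(u)=\frac{\Wr_0(U)}{c\,\Wr_0(U^\circ)},\qquad t_k(u)=\frac{\nu_k(u)\,\omega_0(u)}{\omega_k(u)}\cdot\frac{\Wr_k(U)}{c\,\Wr_0(U^\circ)}.
\eeq
Consequently, for every $z\in\CC^L$, formula \eqref{eigen} is a bijection between the solutions of \eqref{wronski} in $\Omega_{\lambda\mu}$ and the joint eigenvalues of the transfer matrices on $E_{\lambda\mu}$. The multiplicity of a solution equals the dimension of the generalized eigenspace. For admissible $z$, each solution corresponds to exactly one eigenvector in $E_{\lambda\mu}$, up to a scalar.
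\end{thm}

\begin{proof}
The consequences follow from the first assertion, Theorem \ref{simple} and Remark \ref{allz}. Let $E$ be a constituent of $V^{\ot L}$. It is nonresonant, so $\Bc_E$ is a polynomial algebra. Let $\FF$ be an algebraic closure of its field of fractions, and regard $D$ as an operator with coefficients in $\FF(u)$.

{\em Step 1: polynomial solutions.} Over $\FF$, the polynomial $\varphi(u)$ has the roots $\pm x_1,\ldots,\pm x_L$ with algebraically independent $x_l$. By Lemma \ref{kato}, we have $\CC(x)\ot E\cong\CC(x)\ot_{\CC[x]^W}\Bc_E$. So Proposition \ref{functional} (1) is an identity in this algebra, with $A=d_1(x_1)/d_0(x_1+1)$. Letting $W$ act on the first factor, we obtain $d_k(x_l)=A_l\,d_{k-1}(x_l+1)$ for all $l$ and $k$, with $A_l\in\FF$. By \eqref{ends}, $d_0(x_l)=d_N(x_l+1)=0$. Hence, for every polynomial $f$,
\beq\label{conditions}
Df(x_l)=-A_l\,Df(x_l+1),\qquad l=1,\ldots,L.
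\eeq
By Lemma \ref{baxter}, $D$ maps the polynomials of degree at most $d$ in $\zeta$ to the polynomials of degree at most $d+L-p$ in $(u-\frac12)^2$. For large $d$, the $L$ conditions \eqref{conditions} on the target are independent. So the kernel of $D$ in $\FF[\zeta]$ has dimension at least
$$
(d+1)-(d+L-p+1-L)=p.
$$
In the same way, the kernel of $D^-$ has dimension at least $q$. Equality holds in both cases. Otherwise the operator $D$, of order $N$, would have $N+1$ solutions with distinct exponents, and hence with nonzero discrete Wronskian. The two kernels form an $\FF$-point $U$ of a cell, which we denote by $\Omega_{\Pi(E)}$.

{\em Step 2: the Wronskian.} By Cramer's rule, $d_k/d_0=\Wr_k(U)/\Wr_0(U)$. In particular,
$$
\frac{\Wr_0(U)(u)}{\Wr_0(U)(u-1)}=\frac{d_0(u)}{d_N(u)}=\frac{\omega_0(u)\,\nu_q(u)}{\omega_N(u)\,\nu_q(1-u)}\cdot\frac{\varphi(u)}{\varphi(u-1)}.
$$
For $L=0$, Lemma \ref{baxter} shows that the pair of kernels is $U^\circ$. Therefore, the rational function $\Wr_0(U)/(\Wr_0(U^\circ)\varphi)$ is periodic, and so it is constant. This proves \eqref{eigen} over $\FF$. It also shows that $\Pi(E)$ is a bipartition of $L$.

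{\em Step 3: the isomorphism.} The polynomial $I(s)$ vanishes at the $N$ distinct exponents of $U$. By Lemma \ref{baxter} (2), it has complex coefficients and no other roots. Solve the equation $Df_i^+=0$ for the coefficients of $f_i^+$, starting from the top. The coefficient of $\zeta^d$ is zero if $d$ is the degree of another basis element. Otherwise, it is found by dividing by $I(2d)\in\CC^\times$. So all coefficients of the $f_i^+$ lie in $\Bc_E$, and the same holds for the $f_j^-$. We obtain a homomorphism $\CC[\Omega_{\Pi(E)}]\to\Bc_E$. It is surjective by \eqref{eigen} and Theorem \ref{centre}, as $t_k=0$ for $k>N$. Both algebras are polynomial in $L$ variables, so it is an isomorphism.

{\em Step 4: the labels.} By \eqref{eigen} and Theorem \ref{simple} (2), the map $\Pi$ is injective. So it permutes the bipartitions of $L$, and we must show that it is the identity.

Let $E'$ occur in the restriction of $E$ to the first $L-1$ sites. As $x_L\to\infty$, the operators $-x_L^{-2}t_k(u)$ tend to the transfer matrices of these sites. So every joint eigenvalue on $E'$ is a limit of rescaled joint eigenvalues on $E$. The corresponding pairs of kernels have a limit point in a product of Grassmannians. This limit point is the pair of kernels for $E'$. Thus $\Omega_{\Pi(E')}$ meets the closure of $\Omega_{\Pi(E)}$, and $\Pi(E')\subset\Pi(E)$.

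Restriction removes one box, and there are finitely many inclusions between two consecutive sizes. It follows that $\Pi$, taken for all $L$, is an automorphism of the poset of bipartitions. This poset is the lattice of finite order ideals of the disjoint union of $\{1,\ldots,p\}\times\mathbb N$ and $\{1,\ldots,q\}\times\mathbb N$. Each of these two posets has only the trivial automorphism. So it suffices to show that, for $L=1$ and $p,q>0$, we have $\Pi(V_+)=((1),\varnothing)$.

Write $D/d_0=\sum_jb_j(u)(1-S)^{N-j}$, where $Sf(u)=f(u+1)$. By Lemma \ref{baxter} (2), $b_j=\beta_ju^{-j}+\cdots$, and $I(s)$ is proportional to $\sum_j(-1)^j\beta_j\,s^{\underline{N-j}}$. Since $\sum_jb_j=1$, we have
$$
(d_1-d_N)/d_0=N-1-\beta_2u^{-2}+O(u^{-3}).
$$
By Remark \ref{theta}, the value of $t_1$ on $V_+$ minus its value on $V_-$ is $-2u(2u-N)(\xi+\xi')$. Hence $\beta_2(V_+)-\beta_2(V_-)=4(\xi+\xi')\neq0$. The sum of the exponents is the same for $V_+$ and $V_-$, so this is also the difference of their second elementary symmetric functions. By \eqref{exponents}, that function on $\Omega_{(1),\varnothing}$ minus its value on $\Omega_{\varnothing,(1)}$ equals $4(\xi+\xi')$, as required.
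\end{proof}

Combining the theorem with Corollary \ref{real}, we obtain a statement on the equation itself.

\begin{kor}
Let $\xi,\xi'\in\mathbb R$, $\xi\neq0$, $\xi+\xi'\notin\ZZ$ and $z\in(i\mathbb R)^L$. Then \eqref{wronski} has exactly $\dim E_{\lambda\mu}$ solutions in $\Omega_{\lambda\mu}$. All of them are simple and real.
\end{kor}

Finally, we return to the super case. Let $V=\CC^{m|n}$ and $G=G'$. The constituents of $V^{\ot L}$ are the modules $E_{\lambda\mu}$ for which $\lambda$ and $\mu$ lie in the hooks determined by $V_+$ and $V_-$; see \cite{BeRe}.

\begin{kor}\label{super}
Let $\xi+\xi'\notin\ZZ$ and $z\in\CC^L$, and let $E_{\lambda\mu}$ be a constituent of $V^{\ot L}$. Choose any integers $p$ and $q$ not less than the numbers of rows of $\lambda$ and $\mu$. The joint eigenvalues of the $\glmn$ transfer matrices on $E_{\lambda\mu}$ are in bijection, with multiplicities, with the solutions of \eqref{wronski} in $\Omega_{\lambda\mu}$. For admissible $z$, each solution corresponds to exactly one eigenvector, up to a scalar. The eigenvalue of $\Theta(u)$, which determines those of $t_1(u)$ and of \eqref{ham}, is the one given by \eqref{eigen} for the even space $\CC^p\oplus\CC^q$.
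\end{kor}

\begin{proof}
Neither the algebra $\Bc_{E_{\lambda\mu}}$ nor the element $\Theta(u)$ depends on $V$, by Theorem \ref{centre} and Remark \ref{theta}. Apply Theorem \ref{complete} to $\CC^p\oplus\CC^q$.
\end{proof}

\end{document}
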